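\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{open}{Open Problem}

\newcommand{\tfr}[1]{{\widehat{#1}}}
\newcommand{\F}[1]{\mathbb{F}_{2^{#1}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gg}{G_{\mathrm{geom}}}

\newenvironment{proof}[1][Proof]
{\noindent {\bf #1.}} {\hfill $\Box$\\}

\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{The Conjectured Nonlinearity Bound for Fields of Even Degree Holds for Polynomials of Degree up to $2^{cn}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old conjecture that no function on $\F{n}$, with $n$ even, has nonlinearity above $2^{n-1}-2^{n/2}$, the value attained by the s-box of the AES. We prove the conjecture for all univariate and bivariate polynomials of degree at most $2^{cn}$, where $c>0$ is an absolute constant. For polynomials in any fixed number of variables over a subfield we prove it asymptotically, and exactly unless the function is asymptotically APN. For rational mappings of bounded degree, altered at will on $o(2^n)$ points, we prove it asymptotically and show that the optimal functions have exactly four possible limiting Fourier spectra, up to sign. The conjecture for arbitrary functions remains open.
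\end{abstract}

\section{Introduction}

An s-box resists linear cryptanalysis when all its Fourier coefficients are small. On a field of odd degree it is known exactly how small they can be. Most ciphers use a field of even degree, and there it is not known whether any function does better than the inverse function of the AES.

Throughout, $n$ is even, $N=2^n$, $L=\F{n}$, and $\Tr$ is the absolute trace.

\begin{defn}
For $f:L\rightarrow L$ put
$$\tfr f(a,b)=\sum_{x\in L}(-1)^{\Tr(ax+bf(x))},\qquad w(a,b)=2^{-n/2}\tfr f(a,b),$$
and $\rho(f)=\max_{a,\,b\neq0}|w(a,b)|$. The nonlinearity of $f$ is
$$\NL(f)=2^{n-1}-\rho(f)\,2^{n/2-1}.$$
\end{defn}

Let $M_j$ be the mean of $w(a,b)^j$ over the pairs with $b\neq0$. Let $\delta(\alpha,\beta)$ count the solutions of $f(x+\alpha)+f(x)=\beta$, and let $\tau(f)$ be the mean of $\delta(\delta-2)$ over the pairs with $\alpha\neq0$. Thus $\tau(f)\geq0$, with equality exactly when $f$ is APN (almost perfect nonlinear). Orthogonality of characters gives
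\begin{equation}\label{eq:cv}
M_2=1,\qquad M_4=2+\tau(f),
\end{equation}
and hence the Sidelnikov--Chabaud--Vaudenay bound $\rho(f)\geq\sqrt2$, see \cite{CV}.

The best known functions, called highly nonlinear by Dobbertin \cite{Dob}, have $\rho(f)=2$. It is conjectured that always $\rho(f)\geq2$, that is,
\begin{equation}\label{eq:conj}
\NL(f)\leq 2^{n-1}-2^{n/2}.
\end{equation}
For power permutations this goes back to Sarwate and Pursley \cite{SP} in 1980, see \cite[Conjecture 8.11]{DKatz}. For general $f$ it is the second open problem of Bracken and Leander \cite{BL}. (The bound is misprinted there as $2^{n-1}-2^{n/2-1}$.) By (\ref{eq:cv}) the conjecture holds when $w$ is integer valued, for instance when $f$ is quadratic. Fourth moments were used for special polynomials of binary degree three in \cite{FR}. For sums in one variable, and above all for monomials, much is known about the monodromy groups that govern the distribution of $w$, see \cite{Such,KT}. We know of no earlier bound with a constant better than $\sqrt2$ for general polynomial mappings.

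Many constructions of s-boxes are formulas in a few variables over a subfield. We therefore write $n=dk$, $r=2^k$, $K=\F{k}$, and identify $L$ with $K^d$.

\begin{defn}
A function $f:L\rightarrow L$ is a polynomial mapping of type $(d,D)$ if its $d$ coordinates are polynomials over $K$ of total degree at most $D$. A rational mapping of type $(d,D)$ is a partially defined function $(P_1/Q,\ldots,P_d/Q)$, where the $P_i$ and $Q\neq0$ are such polynomials.
\end{defn}

For example, $x^{i_0+i_1r+\cdots+i_{d-1}r^{d-1}}$ is a polynomial mapping of type $(d,\sum i_j)$ when all $i_j\geq0$. The function $x^{r^2+r+1}$ of \cite{BL} has type $(4,3)$. Negative digits give rational mappings.

In this article we prove (\ref{eq:conj}) for every function
$$f(x)=\sum_{i+j\leq D}c_{ij}\,x^{i+j2^{n/2}},\qquad c_{ij}\in L,\quad 2\leq D\leq2^{cn},$$
with $c>0$ absolute (Theorem \ref{thm:exact}). For each fixed $d$, in a similar range of degrees, we prove $\rho(f)\geq2-\varepsilon$, and $\rho(f)\geq2$ unless $\tau(f)<\varepsilon$ (Theorem \ref{thm:poly}). For rational mappings of fixed type we prove $\rho(f)\geq2-o(1)$ and find the limiting spectra of the optimal ones (Theorem \ref{thm:rat}). Since the absolute values of the Fourier coefficients are CCZ-invariant, the results extend to all CCZ-equivalent functions.

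The method of studying a monodromy group through its moments is due to Larsen and Katz, see \cite{MMP}. In our setting the group is unknown and may be disconnected, and the Fourier spectrum sees only one of its cosets. Section 2 gives an inequality between the second, fourth and sixth moments that is valid on any such coset. The only possible counterexamples it leaves have a semicircular spectrum. In Section 3 we exclude these for $d\leq2$ by a $2$-adic argument.

\section{Moments of Frobenius Traces}

Fix an odd prime $\ell$. Sheaves have coefficients in $\Ql$, cohomology is taken over $\overline K$, and $K_e$ is the extension of $K$ of degree $e$.

\begin{defn}
A non-zero lisse sheaf $\cF$ on a dense open subset $U$ of $\A^{2d}_K$ is admissible if it is geometrically irreducible, pure of weight $0$, and its Frobenius traces at the points of all $U(K_e)$ are rational numbers.
\end{defn}

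Let $\cF$ be admissible with stalk $V$. Let $\Gg\subseteq G\subseteq GL(V)$ be its geometric and arithmetic monodromy groups. The identity component of $\Gg$ is semisimple \cite[1.3.9]{Del}. As the weight is $0$ and the traces are real, $V$ is self-dual as a representation of $G$. So $G$ contains no scalars other than $\pm1$.

It follows that $\Gg$ has finite index in $G$. Indeed $G$ is reductive and $G/\Gg$ is abelian, so the identity component $G^0$ is the product of $\Gg^0$ and the central torus of $G^0$. This torus is normal in $G$ and meets $\Gg$ in a finite group, so it commutes with $\Gg$. It is therefore scalar, and hence trivial.

Call $e$ \emph{good} if $e\equiv1 \bmod 2[G:\Gg]$. For good $e$ the Frobenius elements of the points of $U(K_e)$ lie in one fixed coset $\Omega$ of $\Gg$. Choose an isomorphism $\iota:\Ql\rightarrow\mathbb C$ and a maximal compact subgroup $G_c$ of $G(\mathbb C)$. Deligne's equidistribution theorem \cite[3.5.3]{Del}, \cite[\S9.7]{KS} says that, as $e\rightarrow\infty$ through good values, the semisimplified Frobenius classes become equidistributed in $\Omega\cap G_c$ for Haar measure.

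Let $\mu$ be the distribution of the trace on $\Omega\cap G_c$ and let $m_j$ be its moments. For a connected component $C$ of $\Omega$, let $m_j(C)$ be the moments of the trace on $C\cap G_c$. Then $m_j$ is the average of the $m_j(C)$, and for $g\in C$
\begin{equation}\label{eq:inv}
m_j=\tr\big(g\mid (V^{\otimes j})^{\Gg}\big),\qquad m_j(C)=\tr\big(g\mid (V^{\otimes j})^{G^0}\big).
\end{equation}
By Schur's lemma and self-duality, $m_2=1$.

The \emph{semicircle law} is $\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$. It is the distribution of the trace on $SU(2)$, and its moments of order $2,4,6$ are $1,2,5$.

\begin{thm}\label{thm:tri}
Let $\cF$ be admissible. Then all $m_j$ are integers, and one of the following holds.
\begin{itemize}
\item[(a)] $G$ is finite and all Frobenius traces are integers.
\item[(b)] $G$ is infinite and $\mu$ is the semicircle law.
\item[(c)] $m_4\geq3$ and $m_6\geq7m_4-8\geq\frac{13}{3}m_4$.
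\end{itemize}
\end{thm}

The proof uses Jantzen's twining formula \cite{Jan,KLP}, see also \cite{Hop}, which we now recall. Let $S$ be a simply connected semisimple complex group with maximal torus $T$ and Weyl group $W$. Let $\sigma$ be an automorphism preserving a pinning of $(S,T)$. For a $\sigma$-invariant dominant weight $\lambda$, let $\sigma$ act on the irreducible module $V_\lambda$ so as to fix the highest weight vector, and put $\chi_\lambda(g)=\tr(g\sigma\mid V_\lambda)$. The formula states that there is a compact simply connected semisimple group $J$ with these properties:
\begin{itemize}
\item its weights, its dominant weights and its Weyl group are the $\sigma$-invariant weights of $S$, the $\sigma$-invariant dominant weights of $S$, and $W^\sigma$;
\item the restriction of $\chi_\lambda$ to $T$ is the irreducible character of $J$ with highest weight $\lambda$.
\end{itemize}
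Every semisimple element of $S\sigma$ is $S$-conjugate to an element of $T^\sigma\sigma$, see \cite[\S7]{Ste}. These elements are dense, so the functions $\chi_\lambda$ on $S$ multiply by the same rules as the characters of $J$.

\medskip

\begin{proof}[Proof of Theorem \ref{thm:tri}]
We begin with integrality. The group $G/G^0$ is finite, so (\ref{eq:inv}) shows that $m_j(C)$ is the image under $\iota$ of a sum of roots of unity in $\Ql$. By equidistribution, $m_j(C)$ is also the limit of the mean $j$th power of the trace over those points of $U(K_e)$ whose Frobenius lies in a conjugate of $C$. These means are rational numbers that do not depend on $\iota$. The sum of roots of unity thus has the same image under every $\iota$, and $m_j(C)\in\mathbb Z$. Then $m_j$ is rational, and it is an algebraic integer by (\ref{eq:inv}).

If $G$ is finite, the traces are rational sums of roots of unity and we have (a). From now on $G$ is infinite. Let $S$ be the simply connected cover of $G^0$ and decompose
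$$V=\bigoplus_\lambda V_\lambda\otimes E_\lambda$$
into isotypic parts under $S$. The group $G$ permutes these parts transitively. Hence all the weights $\lambda$ that occur have the same length for the Killing form, and this length is not zero.

Fix a component $C$ of $\Omega$. Choose $g_0\in C$ acting on $S$ by an automorphism $\sigma$ that preserves a pinning. Some power of $g_0$ is central in $G^0$, so $g_0$ has finite order. It stabilises the parts with $\sigma\lambda=\lambda$, and acts on such a part as $\sigma\otimes A_\lambda$ with $A_\lambda$ of finite order. Therefore, for $g\in S$,
\begin{equation}\label{eq:u}
u(g):=\tr(gg_0\mid V)=\sum_{\lambda\in\Lambda}z_\lambda\chi_\lambda(g).
\end{equation}
Here $z_\lambda=\tr A_\lambda$ is a cyclotomic integer, and $\Lambda$ is the set of invariant $\lambda$ with $z_\lambda\neq0$.

Integrating over a maximal compact subgroup of $S$, we see that $m_j(C)$ is the coefficient of $\chi_0=1$ in $u^j$. We may thus regard $u$ as a class function on $J$ whose moments are the $m_j(C)$. This function is real, because $V$ is self-dual and $xg_0$ has eigenvalues of modulus one for $x$ in the compact torus of $T^\sigma$.

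Call $C$ \emph{standard} if $u$ is, up to sign, the two-dimensional character of a factor $SU(2)$ of $J$. Put
$$s=m_2(C),\qquad \Phi_4=m_4(C)-2s,\qquad \Phi_6=m_6(C)-7m_4(C)+9s.$$
If $u=0$ or $C$ is standard, then $\Phi_4=\Phi_6=0$. We claim that
\begin{equation}\label{eq:claim}
\Phi_4>0\quad\mbox{and}\quad\Phi_6>0\quad\mbox{in all other cases.}
\end{equation}

Let $u\neq0$. Then $s$ is a positive integer. As $u$ is not constant and $J$ is connected, $u^2$ is not constant, so $y=m_4(C)/s$ satisfies $y>s$. Put $\Delta=\|u^3-yu\|^2=m_6(C)-y^2s$, with the norm of $L^2(J)$. Then
\begin{equation}\label{eq:phi}
\Phi_6=\Delta+s(y^2-7y+9)\geq\Delta-\tfrac{13}{4}s.
\end{equation}
For a cyclotomic number $z$ let $\av(z)$ be the mean of $|z'|^2$ over its Galois conjugates $z'$. If $z$ is a non-zero algebraic integer then $\av(z)\geq1$, by the inequality of the arithmetic and geometric means. Write $u^3=\sum_\nu c_\nu\chi_\nu$. Since $s$ and $\Delta$ are rational, we may average Parseval's identity over the Galois group and obtain
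\begin{equation}\label{eq:av}
s=\sum_{\lambda\in\Lambda}\av(z_\lambda),\qquad \Delta\geq\sum_{\nu\notin\Lambda}\av(c_\nu).
\end{equation}

Suppose first that $|\Lambda|\geq2$. Then $y>s\geq2$, so $\Phi_4>0$. If $s\geq6$ then $y^2-7y+9>0$, so $\Phi_6>0$. Assume $s\leq5$.

For $h$ in the open dominant chamber of $J$, consider the points of $\Lambda$ where $\langle h,\cdot\rangle$ is largest. As $\Lambda$ lies on a sphere about the origin, each $\lambda\in\Lambda$ is the only such point when $h$ is near $\lambda$. No three points of a sphere are collinear, so triple ties occur only in codimension two. Moving $h$ along a general segment, we therefore find an $h$ with exactly two maximising points $\lambda$ and $\lambda'$.

A product $\chi_{\lambda_1}\chi_{\lambda_2}\chi_{\lambda_3}$ equals $\chi_{\lambda_1+\lambda_2+\lambda_3}$ plus characters whose highest weights have a smaller value of $\langle h,\cdot\rangle$. Hence
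$$c_{2\lambda+\lambda'}=3z_\lambda^2z_{\lambda'},\qquad c_{\lambda+2\lambda'}=3z_\lambda z_{\lambda'}^2.$$
These two weights are not in $\Lambda$, because $3\langle h,\lambda\rangle>\langle h,\lambda\rangle$. So $\Delta\geq18$ by (\ref{eq:av}), and (\ref{eq:phi}) gives $\Phi_6\geq18-\frac{65}4>0$.

Suppose next that $\Lambda=\{\lambda\}$, so that $u=z\chi_\lambda$. As $u$ is real, so are $z$ and $\chi_\lambda$, and $z^2=s$. Choose a simple root $\alpha$ of $J$ with $\langle\lambda,\alpha\rangle>0$. The weight $j\lambda-\alpha$ has multiplicity $j$ in $\chi_\lambda^j$ and multiplicity one in $\chi_{j\lambda}$. So $\chi_\lambda^j$ contains $\chi_{j\lambda}$ once and $\chi_{j\lambda-\alpha}$ exactly $j-1$ times.

If $\alpha\neq2\lambda$, then $\chi_\lambda^2$ contains the three distinct characters $1$, $\chi_{2\lambda}$ and $\chi_{2\lambda-\alpha}$, whence $m_4(C)\geq3s^2>2s$. Also $3\lambda-\alpha\neq\lambda$, so $\Delta\geq(1+4)s^3$, and $\Phi_6>0$ by (\ref{eq:phi}).

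If $\alpha=2\lambda$, then $\alpha$ is dominant and hence orthogonal to the other simple roots. So $\chi_\lambda$ is the two-dimensional character of a factor $SU(2)$. We get $m_4(C)=2s^2$ and $m_6(C)=5s^3$, that is,
$$\Phi_4=2s(s-1),\qquad\Phi_6=s(s-1)(5s-9).$$
Both are positive unless $s=1$, in which case $C$ is standard. This proves (\ref{eq:claim}).

Finally we average over the components of $\Omega$. If one of them has $u\neq0$ and is not standard, the integers $m_4-2$ and $m_6-7m_4+9$ are positive, which is (c). Otherwise $m_2=1$ forces every component to be standard, which gives (b).
\end{proof}

The proof also shows that in case (b) every component of $\Omega$ is standard.

\section{Nonlinearity of Polynomial Mappings}

The main results are the following two theorems. The first includes all univariate polynomials of degree at most $D$ over $L$, since these have type $(2,D)$.

\begin{thm}\label{thm:exact}
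There is an absolute constant $c>0$ such that, for even $n$ and $2\leq D\leq2^{cn}$, every polynomial mapping $f$ of type $(2,D)$ on $\F{n}$ satisfies
$$\NL(f)\leq2^{n-1}-2^{n/2}.$$
\end{thm}

\begin{thm}\label{thm:poly}
For every $d\geq1$ and $\varepsilon>0$ there is a $c>0$ such that, for even $n=dk$ and $2\leq D\leq2^{cn}$, every polynomial mapping $f$ of type $(d,D)$ on $\F{n}$ satisfies $\rho(f)\geq2-\varepsilon$. If moreover $\tau(f)\geq\varepsilon$, then $\NL(f)\leq2^{n-1}-2^{n/2}$.
\end{thm}

Let $f$ be a polynomial mapping of type $(d,D)$ with $D\geq2$. Let $\psi$ be the canonical additive character of $K$. Writing $a$ and $b$ in the dual basis, we have
$$\tfr f(\xi)=\sum_{x\in K^d}\psi(a\cdot x+b\cdot f(x)),\qquad\xi=(a,b)\in K^{2d}.$$
The same polynomials define a mapping of $K_e^d$. We denote its Fourier transform by $\tfr f_e$ and put $w_e=2^{-ne/2}\tfr f_e$. These sums are the Frobenius traces of the complex
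$$\cK=R\pi_!\,\cL_\psi(a\cdot x+b\cdot f(x)),\qquad\pi:\A^{2d}\times\A^d\rightarrow\A^{2d},$$
where $\cL_\psi$ is the Artin--Schreier sheaf. We use two known facts.

\begin{itemize}
\item[(F)] The Fourier--Deligne transform on $\A^{2d}$ is an exact self-equivalence of the category of perverse sheaves, and it raises weights by exactly $2d$, see \cite{KL}.
\item[(B)] For polynomials $g$ and $h\neq0$ over $\overline K$, the total dimension of the groups $H^*_c(\{h\neq0\},\cL_\psi(g))$ is at most $(2+\deg g+\deg h)^\kappa$, where $\kappa$ depends only on the number of variables \cite[Theorem 12]{Betti}.
\end{itemize}

Below, $\kappa$ denotes constants that depend only on $d$ and on the order $j$ of the moment considered.

\begin{lem}\label{lem:sheaf}
Assume $\rho(f)\leq2$ and $r\geq D^{\kappa_0}$, for a suitable $\kappa_0=\kappa_0(d)$. Then there is an admissible sheaf $\cF$ on an open set $U$ not containing $0$, whose trace function on $U(K_e)$ is $w_e$ for all odd $e$, and
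$$|K^{2d}\setminus U(K)|\leq D^\kappa N^2/r,\qquad|M_j-m_j|\leq D^\kappa r^{-1/2}.$$
\end{lem}

\begin{proof}
The graph of $f$ is closed in $\A^{2d}$ and isomorphic to $\A^d$. Its constant sheaf, shifted by $d$, is a geometrically simple perverse sheaf, pure of weight $d$. Its Fourier transform is $\cK[3d]$. By (F) this is geometrically simple and pure of weight $3d$. So it is the intermediate extension of an irreducible lisse sheaf from a dense open subset of an irreducible closed set $Y$, see \cite[4.3.1]{BBD}.

Suppose that $Y\neq\A^{2d}$. A general affine subspace $\Pi$ of complementary dimension meets $Y$ in $\deg Y$ points, each with non-zero stalk. Since $H_c^*(\Pi,\cK)=H^*_c(\Pi\times\A^d,\cL_\psi)$, fact (B) gives $\deg Y\leq D^\kappa$. Then $w$ vanishes at all but $D^\kappa N^2/r$ points. For large $\kappa_0$ this contradicts $M_2=1$ and $\rho(f)\leq2$.

Thus $Y=\A^{2d}$. Let $U$ be the largest open set on which the cohomology sheaves of $\cK$ are lisse. On $U$ the complex is a single lisse sheaf in degree $d$, geometrically irreducible and pure of weight $d$. Its rank $R$ is at most $D^\kappa$ by (B). The stalk at $0$ lies in degree $2d$, so $0\notin U$. Let $\cF$ be the twist of this sheaf by the constant character that sends the Frobenius of $K$ to $(-1)^d2^{-n/2}$. As $n$ is even, this number is rational. So $\cF$ is admissible, and it has the stated traces.

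By purity of the branch locus, the complement $Z$ of $U$ is a hypersurface and $\cF$ is ramified along each of its components. Outside a set of codimension two, the intermediate extension is the ordinary direct image $\overline\cF$ of $\cF$, up to shift and twist. At general points of $Z$ the stalks of $\overline\cF$ have dimension at most $R-1$. On a general line $\Pi$ the Grothendieck--Ogg--Shafarevich formula therefore gives
$$\chi_c(\Pi,\overline\cF)\leq R(1-\deg Z)+(R-1)\deg Z=R-\deg Z.$$
The left side is at least $-D^\kappa$ by (B). Hence $\deg Z\leq D^\kappa$, and $|Z(K)|\leq D^\kappa N^2/r$.

By the K\"unneth formula, $H^*_c(U,\cF^{\otimes j})$ is, up to shift and twist, the cohomology of $U\times\A^{dj}$ with coefficients in the Artin--Schreier sheaf of a polynomial of degree at most $D+1$. By (B) its total dimension is at most $D^\kappa$. Frobenius has trace $m_jN^2$ on $H_c^{4d}$ by (\ref{eq:inv}). Its eigenvalues on the other groups have modulus at most $N^2r^{-1/2}$, by \cite[3.3.1]{Del}. The trace formula gives
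$$\Big|\sum_{\xi\in U(K)}w(\xi)^j-m_jN^2\Big|\leq D^\kappa N^2r^{-1/2}.$$
The estimate for $M_j$ follows, since $|w(\xi)|\leq2$ for all $\xi\neq0$ and $w(a,0)=0$ for $a\neq0$.
\end{proof}

To deal with the semicircle law we need one more known fact. Extend the $2$-adic valuation of $\mathbb Q$ to a real valuation $v$ of the field $\Ql$. The \emph{slopes} of a lisse sheaf at a closed point with residue field $\F{j}$ are the numbers $v(\alpha)/j$, where $\alpha$ runs through the Frobenius eigenvalues.

\begin{itemize}
\item[(S)] For a lisse sheaf with algebraic Frobenius eigenvalues on a smooth connected curve over $K$, the smallest slope, as a function of the closed point, has a minimum and attains it at all but finitely many points.
\end{itemize}

This is the semicontinuity theorem of Grothendieck and Katz applied to the crystalline companion constructed by Abe \cite{Abe}. An account of both is in \cite{Ked}.

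\begin{lem}\label{lem:two}
If the sheaf of Lemma \ref{lem:sheaf} is in case (b) of Theorem \ref{thm:tri}, then $d\geq3$.
\end{lem}

\begin{proof}
We restrict the Fourier transform to an additive curve through the origin,
$$\gamma(t)=\xi_1t+\xi_2t^2,\qquad\xi_1,\xi_2\in\A^{2d}.$$

\emph{Choice of the curve.} Let $\widetilde U\rightarrow U$ be the connected Galois cover with group $G/G^0$. For general $(\xi_1,\xi_2)$, each geometric component $X$ of $\widetilde U$ has a geometrically irreducible pullback under $\gamma$. This follows as in the usual proof of Bertini's theorem \cite{Jou}: it is enough that the fibre square of the family of pullbacks be irreducible. For distinct non-zero $t,t'$ the map $(\xi_1,\xi_2)\mapsto(\gamma(t),\gamma(t'))$ is a linear isomorphism. So the dense open part $t\neq t'$ of the fibre square is isomorphic to an open subset of $\A^2\times X\times X$, which is irreducible.

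The semicircle law has no atoms. So for a large good $e$, most pairs $(\xi_1,\xi_2)$ over $K_e$ are general in the above sense and also satisfy $\gamma(1)\in U$ and $w_e(\gamma(1))\notin\mathbb Z$. Fix such a pair and replace $K$ by $K_e$, which changes neither $G$ nor $\Omega$. Put $\Gamma=\gamma^{-1}(U)$. The pullback $\widetilde\Gamma$ of $\widetilde U$ is then a connected Galois cover of $\Gamma$ with group $G/G^0$.

\emph{The valuation is constant along the curve.} On $\widetilde\Gamma$ the isotypic parts $V_\lambda\otimes E_\lambda$ define lisse sheaves, which are permuted transitively by the Galois group. By (S) there is one number $\theta$ such that each of them has smallest slope at least $-\theta$ everywhere, with equality outside a finite set. If $\theta\leq0$, then $w(\gamma(1))\in\mathbb Z[\frac12]$ has non-negative valuation and is an integer. Hence $\theta>0$.

Let $e$ be good, and let $t\in\Gamma(K_e)$ lie outside the image of the finite set. The semisimple part $g$ of its Frobenius lies in a component of $\Omega$, and this component is standard. In the notation of (\ref{eq:u}) we have $u=\pm\chi_\lambda$ with $W^\sigma\lambda=\{\pm\lambda\}$, and $g$ is $G^0$-conjugate to $xg_0$ for some $x\in T^\sigma$. Thus
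\begin{equation}\label{eq:trace}
w_e(\gamma(t))=\pm\big(\lambda(x)+\lambda(x)^{-1}\big).
\end{equation}

Up to roots of unity, the eigenvalues of $g$ on $V_\lambda\otimes E_\lambda$ are the $\nu(x)$, where $\nu$ runs through the weights of the $S$-module $V_\lambda$. The linear form $\nu\mapsto-v(\nu(x))$ is $\sigma$-invariant, so an element of $W^\sigma$ makes it dominant. Its maximum over these weights is therefore attained on $W^\sigma\lambda$, and equals $|v(\lambda(x))|$. A power of the Frobenius of $t$ is the Frobenius of a point of $\widetilde\Gamma$, so this maximum is also $\theta ke$. The two terms in (\ref{eq:trace}) thus have valuations $\pm\theta ke\neq0$. Putting $A(t)=\tfr f_e(\gamma(t))$, we conclude that
\begin{equation}\label{eq:val}
v(A(t))=(d/2-\theta)ke
\end{equation}
for all but at most $B$ elements $t\in K_e$, where $B$ does not depend on $e$.

\emph{A Reed--Muller codeword of small weight.} We finish with a standard device from the theory of divisible codes. Since $\gamma$ is additive, $A$ is a sum of additive characters of $K_e$. Its sum over an affine $\F{}$-subspace of dimension $j$ is therefore divisible by $2^j$. Let $v_0$ be the minimum of $v(A(t))$ over $K_e$. The Boolean function
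$$h(t)=2^{-v_0}A(t)\bmod2$$
sums to zero on every affine subspace of dimension $v_0+1$, so its algebraic degree is at most $v_0$.

For large $e$ we have $v_0\leq(d/2-\theta)ke$ by (\ref{eq:val}). The function $h$ is not zero, but $h(0)=0$ because $A(0)=2^{dke}$. By the minimum distance of the Reed--Muller code, $h$ takes each of its two values at least
$$2^{ke-v_0}\geq2^{(1-d/2+\theta)ke}$$
times. On the other hand, (\ref{eq:val}) shows that $h$ is constant outside $B$ points. Letting $e\rightarrow\infty$ we get $d/2\geq1+\theta>1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:poly}]
Assume $\rho(f)<2$, as otherwise there is nothing to prove. The hypothesis $2\leq D\leq2^{cn}$ implies $n\geq1/c$. So for $c\leq1/(4d\kappa)$ we have
$$D^\kappa r^{-1/2}\leq2^{-n/(4d)}\leq2^{-1/(4dc)}.$$
Hence for small $c$ Lemma \ref{lem:sheaf} applies, and the proportion of points outside $U$ and any fixed finite set of the differences $M_j-m_j$ are as small as we please. We go through the cases of Theorem \ref{thm:tri}.

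In case (a), $w$ takes only the values $0,\pm1$ on $U(K)$. Then $M_4$ is close to $M_2=1$, which contradicts (\ref{eq:cv}). In case (c) we have $m_6-4m_4\geq1$, whereas $M_6\leq4M_4$. So we are in case (b). By Lemma \ref{lem:two} this is impossible for $d=2$, which proves Theorem \ref{thm:exact}.

For general $d$ we have $m_4=2$, so $\tau(f)=M_4-2<\varepsilon$ for small $c$. We may assume $\varepsilon<2$. The semicircle law has $m_{2j}^{1/(2j)}\rightarrow2$, so we can fix $j$, depending only on $\varepsilon$, with $m_{2j}>(2-\varepsilon)^{2j}$. For small $c$ we get $\rho(f)^{2j}\geq M_{2j}>(2-\varepsilon)^{2j}$. This proves Theorem \ref{thm:poly}.
\end{proof}

The bound in Theorem \ref{thm:exact} is attained for every even $n$, by $x^3$. The constants $c$ are effective but small, and the theorems say nothing about a size such as $n=8$.

\section{Nonlinearity of Rational Mappings}

We now allow denominators, so as to include the inverse function. We also allow arbitrary changes on a small set, such as a subfield. In return we keep the degree fixed.

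\begin{thm}\label{thm:rat}
Fix $d$ and $D$. For $n$ in an infinite set of even multiples of $d$, let $f_n$ be a function on $\F{n}$ that agrees with a rational mapping of type $(d,D)$ outside $o(2^n)$ points. Then
$$\liminf\rho(f_n)\geq2.$$
If $\limsup\rho(f_n)<\sqrt{13/3}$, then every limit of the distributions of $|w|$ is either the semicircle law folded onto $[0,2]$, or the law that gives the values $0,1,2$ the probabilities
$$\frac{m-1}{4},\qquad\frac{4-m}{3},\qquad\frac{m-1}{12},\qquad\mbox{with }m\in\{2,3,4\}.$$
\end{thm}

\begin{proof}
Each of the four laws has $2$ in its support. The first statement therefore follows by applying the second to a subsequence. So assume $\limsup\rho(f_n)^2<13/3$.

Let $X$ be the graph of the rational mapping over the set $Q\neq0$. It is smooth, affine and geometrically irreducible of dimension $d$. The extension by zero of $\Ql[d]$ from $X$ to $\A^{2d}$ is perverse. It maps onto the intermediate extension, which is geometrically simple and pure of weight $d$, and the kernel has weights less than $d$, see \cite[4.1.3, 5.3]{BBD}.

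Define $\cK$ as before, now summing over $Q(x)\neq0$, and apply the same constant twist. Let $U$ be a dense open set on which the cohomology sheaves of $\cK$ are lisse. By (F), the complex is a single lisse sheaf $\cH$ there. This sheaf has a quotient $\cF$ which is zero or geometrically irreducible and pure of weight $0$, and the kernel has weights at most $-1$. The characteristic polynomials of Frobenius on $\cH$ have rational coefficients. So do their factors of weight $0$, since Galois conjugation preserves weights. Hence $\cF$ is zero or admissible.

The estimates we need are uniform in the mapping. The tuples $(P_1,\ldots,P_d,Q)$ form a scheme $\mathcal P$ of finite type over $\F{}$, and $\cK$ is a fibre of one constructible complex on $\mathcal P\times\A^{2d}$. Fix a finite stratification on which the cohomology sheaves of that complex are lisse, and take for $U$ the dense stratum of the fibre. By constructibility of direct images, the rank of $\cH$ and the dimensions of the $H^*_c(U,\cH^{\otimes j})$ are then bounded in terms of $d,D,j$, and $U(K)$ omits only $O(N^2/r)$ points.

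Let $w'$ and $w''$ be the trace functions of $\cH$ and $\cF$ on $U(K)$. They are bounded, and $w'=w''+O(r^{-1/2})$. The geometric coinvariants of $\cH^{\otimes j}$ map onto those of $\cF^{\otimes j}$ with a kernel of weights at most $-1$. As in Lemma \ref{lem:sheaf}, the mean of $(w')^j$ is therefore $m_j+O(r^{-1/2})$, where $m_j=0$ if $\cF=0$.

The graph of $f_n$ and $X(K)$ differ in $o(N)$ points. By Parseval's identity, the mean of $(w-w')^2$ on $U(K)$ is $o(1)$. As $w$ is bounded away from the origin, we obtain
$$M_j=m_j+o(1)\qquad\mbox{for each }j.$$

Since $M_2=1$, we have $\cF\neq0$ for large $n$. Since $M_6\leq\rho(f_n)^2M_4$, case (c) of Theorem \ref{thm:tri} does not occur for large $n$. Along a subsequence in case (b), the moments of $w$ tend to those of the semicircle law, and hence so does its distribution.

Along a subsequence in case (a), $w''$ is integer valued, so any limit law of $|w|$ is supported on $\{0,1,2\}$. Its second moment is $1$. Its fourth moment $m$ is a limit of the integers $m_4$, and $m\geq2$ by (\ref{eq:cv}). The probabilities $p_1,p_2$ of the values $1,2$ satisfy $p_1+4p_2=1$ and $p_1+16p_2=m$. This gives the stated values, and $p_1\geq0$ gives $m\leq4$.
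\end{proof}

In particular, the conjecture of Sarwate and Pursley holds up to a factor $1+o(1)$ for every family of exponents $i_0+i_1r+\cdots+i_{d-1}r^{d-1}$ with fixed $d$ and fixed integers $i_j$ of either sign.

\section{Closing Remarks and Open Problems}

We have shown that no univariate or bivariate polynomial of degree up to $2^{cn}$ has higher nonlinearity than the inverse function, and that no rational mapping of fixed type lowers the constant $2$. All four laws of Theorem \ref{thm:rat} occur, as the table shows. The value of $\tau$ in the second row comes from the differential spectrum found in \cite{XY}, and the last row is the equidistribution of Kloosterman sums \cite{GKM}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Frequencies of} $|w|=0,1,2$ & $\lim\tau(f)$ & {\bf Example} & {\bf Conditions}\\
\hline
$1/4,\ 2/3,\ 1/12$ & $0$ & $x^3$ & $n$ even\\
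\hline
$1/2,\ 1/3,\ 1/6$ & $1$ & $x^{2^{2k}+2^k+1}$ & $n=4k$, $k$ odd\\
\hline
$3/4,\ 0,\ 1/4$ & $2$ & $x^5$ & $n\equiv2\bmod4$\\
\hline
semicircle law & $0$ & $x^{-1}$ & $n$ even\\
\hline
\end{tabular}
\end{center}

For a differentially 4 uniform function, $\tau(f)/8$ is the proportion of entries $\delta(\alpha,\beta)$ equal to $4$. So in a highly nonlinear family covered by Theorem \ref{thm:rat}, the only possible limits of this proportion are $0$, $1/8$ and $1/4$. The permutations listed in \cite{BL} already realise all three.

The semicircle law is the only obstacle to an exact bound for polynomial mappings with $d\geq3$. Kloosterman sums do appear in higher dimension: K\"olsch \cite{Kol} has shown that most Fourier coefficients of Dobbertin's APN function, a rational mapping with $d=5$, are $\pm r^2$ times a Kloosterman sum over $K$.

\begin{open}
Decide whether a polynomial mapping with $d\geq3$ can be in case (b) of Theorem \ref{thm:tri}. If it cannot, then Theorem \ref{thm:exact} holds for every $d$, with $c$ depending on $d$.
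\end{open}

\begin{open}
Prove or disprove (\ref{eq:conj}) without a bound on the degree. A first case is that of functions given by different formulas on several sets of positive density.
\end{open}

\end{document}
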